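\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title{Fractal uncertainty from Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Cohen's fractal uncertainty principle for line porous sets in $\R^d$. The proof uses no Beurling--Malliavin theorem and no damping functions. Its only input from complex analysis is the Poisson inequality for a bounded analytic function of one variable.
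\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Fractal uncertainty principles (FUP) limit how much of a function's mass can lie on one fractal when its Fourier transform lives on another. Bourgain and Dyatlov \cite{BD} established such a principle on the real line. It led to spectral gaps and to lower bounds for eigenfunctions on negatively curved surfaces \cite{BD,DJ18,DJN}; see the survey \cite{Dy}. Cohen \cite[Theorem 1.1]{Co} extended the principle to every dimension. This paper gives an elementary proof of his theorem. The porosity conditions are recalled in \S\ref{sec:porosity}.

\begin{theorem}[Cohen]\label{thm:main}
Fix $d\ge1$ and $0<\nu\le 1/3$. There are constants $\beta,C>0$, determined by $\nu$ and $d$, with the following property. If $0<h<1$ and
\begin{itemize}
\item $\X\subset\R^d$ is measurable and $\nu$-porous on balls from scales $h$ to $1$,
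\item $\Y\subset\R^d$ is $\nu$-porous on lines from scales $1$ to $h^{-1}$,
\end{itemize}
then every $f\in L^2(\R^d)$ with $\supp\hat f\subset\Y$ satisfies
\begin{equation}\label{eq:main}
\|f1_{\X}\|_2\le Ch^{\beta}\|f\|_2 .
\end{equation}
\end{theorem}

The statement in \cite{Co} also assumes $\X\subset[-1,1]^d$ and $\Y\subset[-h^{-1},h^{-1}]^d$, with a remark that almost orthogonality would remove these restrictions. Our argument does not need them. It also yields the exponent
\begin{equation}\label{eq:beta}
\beta=\exp\bigl(-\exp(C_d\,\nu^{-5}|\log\nu|)\bigr).
\end{equation}

\subsection{Porosity}\label{sec:porosity}
A set $E\subset\R^d$ is \emph{$\nu$-porous on balls} from scales $\alpha_0$ to $\alpha_1$ if, whenever $\alpha_0<\ell<\alpha_1$, each ball of diameter $\ell$ contains a point $x$ with $\dist(x,E)\ge\nu\ell$. It is \emph{$\nu$-porous on lines} if each line segment of length $\ell$ contains such a point. Both properties pass to subsets and to closures. They also survive decreasing $\nu$, so requiring $\nu\le1/3$ costs nothing.

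When $d=1$ the two notions agree and Theorem \ref{thm:main} is the theorem of Bourgain and Dyatlov. When $d\ge2$, porosity on balls alone is insufficient, as neighborhoods of two orthogonal lines show \cite[Example 6.1]{Dy}.

\subsection{Prior work}
To our knowledge, all earlier proofs of Theorem \ref{thm:main}, including those for $d=1$, follow the plan of \cite{BD}. First, a multiplier theorem of Beurling--Malliavin type provides \emph{damping functions}, which are band-limited and decay almost exponentially on $\Y$. Second, a quasi-analyticity argument converts this decay into a unique continuation estimate. Third, that estimate is iterated over the scales of $\X$.

Han and Schlag \cite{HS} carried out the last two stages in $\R^d$ using Cartan estimates. Jaye and Mitkovski \cite{JM} treated the second stage using quasi-analytic classes. Cohen \cite{Co,CoT} supplied the first stage for line porous sets. He constructed plurisubharmonic weights on $\mathbb C^d$ and applied H\"ormander's $L^2$ estimate for $\bar\partial$. Explicit exponents were extracted from this scheme by Jin and R.~Zhang \cite{JZ} for $d=1$, and by Jin, A.~Zhang and H.~Zhang \cite{JZZ} in general. The latter obtain
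\[
\beta=\exp\Bigl(-\exp\bigl((C_d\nu^{-2}|\log\nu|)^{C_d\nu^{-1}|\log\nu|}\bigr)\Bigr),
\]
which involves one more exponential than \eqref{eq:beta}.

Short proofs are known for discrete Cantor sets in one dimension (Dyatlov and Jin \cite{DJ17}) and for porous subsets of $\mathbb Q_p$ (Badalucco and Franchi \cite{BF}). They rest on an exact factorization of the finite Fourier transform, which is not available for general porous subsets of $\R^d$.

\subsection{The unique continuation problem}
We keep the third stage of the plan above and replace the first two by a direct proof of the following estimate. Estimates of this type are what the damping functions are used for in \cite{BD,HS,JM,Co}.

\begin{theorem}\label{thm:UC}
Given $d\ge1$, $0<\nu\le1/3$ and $R>0$, there are $\Lambda>1$ and $0<c<1$ with the following property. Suppose that
\begin{itemize}
\item $U\subset\R^d$ is a union of open balls of radius $1$, and $U+\B_R=\R^d$,
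\item $\Y\subset\R^d$ is $\nu$-porous on lines from scales $1$ to $\Lambda$.
\end{itemize}
Then $\|f\|_{L^2(U)}\ge c\|f\|_2$ for every $f\in L^2(\R^d)$ with $\supp\hat f\subset\Y$.
\end{theorem}

The main point is that if $f$ is small on $U$, then it is small on a slightly larger set.

\begin{proposition}\label{prop:grow}
Given $d\ge1$ and $0<\nu\le1/3$, there are $\delta>0$, $L>1$ and an integer $m\ge1$ with the following property. Let $N\ge1$ be an integer, let $\Y$ be $\nu$-porous on lines from scales $1$ to $LN$, and let $U$ be any union of open balls of radius $1$. If $f\in L^2(\R^d)$ and $\supp\hat f\subset\Y$, then
\[
\|f\|_{L^2(U)}\le e^{-mN}\|f\|_2\quad\Longrightarrow\quad\|f\|_{L^2(U+\B_\delta)}\le e^{-N}\|f\|_2 .
\]
\end{proposition}

\subsection{Outline of the proof}
There are three steps.

\smallskip\noindent\emph{1. Half-spaces} (\S\ref{sec:half}). If $g$ is supported in a half-space with normal $\n$, then $\hat g$ extends analytically along every line parallel to $\n$. So $\hat g$ cannot vanish on a fixed proportion of each such line unless $g=0$. Jensen's inequality gives a stable version of this fact.

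\smallskip\noindent\emph{2. Balls} (\S\ref{sec:balls}). Within distance $\eps$ of a boundary point, a unit ball agrees with a half-space up to an error $\eps^2$. We localize $f$ to such a neighborhood by multiplying it by a high power of a band-limited function. By line porosity, the Fourier transform of the product still vanishes on a fixed proportion of every line. Step 1 now gives Proposition \ref{prop:grow}, and finitely many applications of that proposition give Theorem \ref{thm:UC}.

\smallskip\noindent\emph{3. Iteration} (\S\ref{sec:finish}). By Theorem \ref{thm:UC}, at each scale a definite share of the mass lies in the holes of $\X$. Removing this share at about $\log h^{-1}$ scales gives \eqref{eq:main}.

\smallskip
Each step has a precedent. The computation in Step 1 is the classical harmonic measure argument for the Logvinenko--Sereda theorem, as presented by Havin and J\"oricke \cite{HJ}, applied here on the Fourier side. Step 2 is modeled on the microlocal proof of Holmgren's theorem and on Kashiwara's watermelon theorem; see \cite[Chapters 8 and 9]{Ho} and \cite{Sj}. Our cutoffs are a Fourier-side version of Ehrenpreis's cutoffs by repeated convolution. Step 3 is the iteration of Bourgain and Dyatlov \cite{BD}; see also \cite{HS}. What we believe to be new is the use of Steps 1 and 2 to obtain unique continuation directly from porosity. We include complete proofs of all three steps. Appendix \ref{sec:exponent} derives \eqref{eq:beta}.

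\subsection{Notation}
Our Fourier transform is $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$. The open ball of radius $r$ about $x$ is $\B_r(x)$, and $\B_r=\B_r(0)$. Constants $c_d,C_d>0$ depend on $d$ alone and may vary between occurrences.

We fix a Schwartz function $\varphi$ on $\R^d$ and a number $A=A(d)\ge1$ such that
\begin{equation}\label{eq:phi}
0\le\varphi\le1,\qquad\varphi(0)=1,\qquad\varphi(x)\le e^{-1}\ \text{ for }|x|\ge1,\qquad\supp\hat\varphi\subset\B_A .
\end{equation}
For example, take $\varphi(x)=|\hat\psi(Tx)|^2$, where $\psi\in C_c^\infty(\R^d)$ is nonnegative with integral $1$ and $T$ is large.

\section{Unique continuation across a hyperplane}\label{sec:half}

Let $\lambda>0$ and let $P(t)=\lambda/(\pi(\lambda^2+t^2))$ be the Poisson kernel, a probability density on $\R$. If $F$ is entire and bounded on $\{\operatorname{Im}z\ge0\}$, then
\begin{equation}\label{eq:poisson}
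\log|F(i\lambda)|\le\int_\R\log|F(t)|\,P(t)\,dt .
\end{equation}
This is standard \cite[Chapter II]{Ga}. Indeed, for $\eta>0$ the function $\log\max(|F|,\eta)$ is bounded and continuous on the closed upper half-plane and subharmonic inside it. It therefore lies below its Poisson integral, and we let $\eta\to0$.

\begin{lemma}\label{lem:half}
Let $\Pi=\{x\in\R^d:x\cdot\n<a\}$, where $|\n|=1$ and $a\in\R$. Let $\lambda,\theta>0$. Suppose $H\subset\R^d$ is open and meets every segment of length $\lambda$ parallel to $\n$ in a set of length at least $4\theta\lambda$. If $g\in L^2(\R^d)$ and $\hat g=0$ almost everywhere on $H$, then for all $M\ge1$
\begin{equation}\label{eq:half}
M^{\theta}\int_\Pi e^{-4\pi\lambda(a-x\cdot\n)}|g(x)|^2\,dx\le M\int_{\R^d\setminus\Pi}|g|^2+\int_\Pi|g|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Translating $g$ does not change $|\hat g|$, so we may take $a=0$. We claim that every $u\in L^2(\R^d)$ vanishing outside $\Pi$ satisfies
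\begin{equation}\label{eq:hardy}
M^\theta\|e^{2\pi\lambda x\cdot\n}u\|_2^2\le M\|\hat u\|_{L^2(H)}^2+\|u\|_2^2 .
\end{equation}
The lemma follows by taking $u=g1_\Pi$. On $H$ we then have $\hat u=-\widehat{(g-u)}$, so $\|\hat u\|_{L^2(H)}\le\|g-u\|_2$.

Both sides of \eqref{eq:hardy} are continuous in $u\in L^2(\Pi)$, so assume $u\in C_c^\infty(\Pi)$. Fix $\xi\in\R^d$. The entire function
\[
F(z)=\hat u(\xi+z\n)=\int u(x)\,e^{-2\pi ix\cdot\xi}\,e^{-2\pi iz\,x\cdot\n}\,dx
\]
is bounded for $\operatorname{Im}z\ge0$, because $x\cdot\n<0$ on $\supp u$. Define $W=M$ on $H$ and $W=1$ elsewhere. Since $P(t)\ge1/(4\lambda)$ for $|t|\le\lambda/2$, the hypothesis on $H$ gives
\[
\theta\log M\le\int_\R\log W(\xi+t\n)\,P(t)\,dt .
\]
Add twice \eqref{eq:poisson} to this and exponentiate. By Jensen's inequality,
\[
M^\theta|\hat u(\xi+i\lambda\n)|^2\le\int_\R W(\xi+t\n)\,|\hat u(\xi+t\n)|^2\,P(t)\,dt .
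\]
Now integrate over $\xi\in\R^d$. The right side becomes $\int W|\hat u|^2$, which is at most the right side of \eqref{eq:hardy}. The function $\xi\mapsto\hat u(\xi+i\lambda\n)$ is the Fourier transform of $e^{2\pi\lambda x\cdot\n}u$, so Plancherel's theorem gives \eqref{eq:hardy}.
\end{proof}

\section{From half-spaces to balls}\label{sec:balls}

\subsection{Proof of Proposition \ref{prop:grow}}
Set $\theta=\nu/8$. As $\varphi$ is continuous and $\varphi(0)=1$, we can fix $\eps=\eps(\nu,d)\in(0,1)$ so small that
\begin{equation}\label{eq:eps}
e^{-16\pi A\eps/\nu}\inf_{|x|\le\eps}\varphi(x)^2\ge e^{-\theta}.
\end{equation}
The integer $m$ will be chosen at the end. Put
\[
\delta=\frac{\eps^2}{2},\qquad q=mN,\qquad\lambda=\frac{2Aq}{\nu\eps},\qquad L=\frac{3Am}{\nu\eps},
\]
so that $1<\lambda<LN$. Fix a point $p\in U$ and localize $f$ near $p$ by setting
\[
\varphi_p(x)=\varphi\Bigl(\frac{x-p}{\eps}\Bigr),\qquad g=\varphi_p^{\,q}f .
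\]

\subsubsection{Holes in frequency}
The Fourier transform of $\varphi_p^{\,q}$ is supported in $\B_{Aq/\eps}=\B_{\nu\lambda/2}$. Hence $\hat g$ vanishes on the open set
\[
H=\{\xi:\dist(\xi,\Y)>\nu\lambda/2\}.
\]
Every segment of length $\lambda$ contains a point at distance at least $\nu\lambda$ from $\Y$, and the open ball of radius $\nu\lambda/2$ about that point lies in $H$. So the segment meets $H$ in length at least $\nu\lambda/2=4\theta\lambda$. Thus Lemma \ref{lem:half} applies to $g$ in every direction $\n$.

\subsubsection{Choosing the half-space}
Pick $z$ with $p\in\B_1(z)\subset U$, and write $z-p=\rho\n$ with $|\n|=1$ and $0\le\rho<1$. Let
\[
\Pi=\{x:(x-p)\cdot\n<\eps^2\}.
\]
If $x\notin\Pi$ and $|x-p|<\eps$, then $x\in U$, because
\[
|x-z|^2=|x-p|^2-2\rho\,(x-p)\cdot\n+\rho^2<\eps^2-2\rho\eps^2+\rho^2\le(1-\rho)\eps^2+\rho\le1 .
\]
Consequently $\varphi_p\le e^{-1}$ outside $\Pi\cup U$, and there
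\[
e^{2q}|g|^2\le e^2\varphi_p^2|f|^2 .
\]
We also have $|g|\le\varphi_p|f|$ everywhere. Taking $M=e^{2q}$, we conclude that the right side of \eqref{eq:half} is at most
\[
\int(e^{2q}1_U+e^2)\,\varphi_p^2|f|^2 .
\]

For the left side, we keep only the ball $\B_{\eps^2}(p)\subset\Pi$. On this ball the exponential weight is at least $e^{-8\pi\lambda\eps^2}=e^{-16\pi A\eps q/\nu}$, and $\varphi_p\ge\inf_{|x|\le\eps}\varphi(x)$. By \eqref{eq:eps}, the weight times $|g|^2$ is at least $e^{-\theta q}|f|^2$ there. Since $M^\theta=e^{2\theta q}$ and $\eps^2=2\delta$, we obtain
\begin{equation}\label{eq:local}
e^{\theta q}\int_{\B_{2\delta}(p)}|f|^2\le\int(e^{2q}1_U+e^2)\,\varphi_p^2|f|^2\qquad\text{for every }p\in U .
\end{equation}

\subsubsection{Integrating over $p$}
If $x\in U+\B_\delta$, then $U\cap\B_{2\delta}(x)$ contains a ball of radius $\delta/2$. To see this, choose $\B_1(z')\subset U$ with $|x-z'|<1+\delta$. Center the small ball at the point reached by moving from $x$ towards $z'$ a distance $\min(3\delta/2,|x-z'|)$.

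Integrating \eqref{eq:local} over $p\in U$ and using Fubini's theorem therefore gives
\[
|\B_{\delta/2}|\,e^{\theta q}\,\|f\|_{L^2(U+\B_\delta)}^2\le\eps^d\|\varphi\|_2^2\Bigl(e^{2q}\|f\|_{L^2(U)}^2+e^2\|f\|_2^2\Bigr).
\]
If $\|f\|_{L^2(U)}\le e^{-q}\|f\|_2$, the term in parentheses is at most $9\|f\|_2^2$. Hence
\[
\|f\|_{L^2(U+\B_\delta)}^2\le C_1e^{-\theta mN}\|f\|_2^2,\qquad C_1=\max\Bigl(1,\frac{9\eps^d\|\varphi\|_2^2}{|\B_{\delta/2}|}\Bigr).
\]
The constant $C_1$ does not depend on $m$. We choose
\begin{equation}\label{eq:m}
m=\bigl\lceil\theta^{-1}(2+\log C_1)\bigr\rceil ,
\end{equation}
and then $C_1e^{-\theta mN}\le e^{-2N}$ for all $N\ge1$. \qed

\subsection{Proof of Theorem \ref{thm:UC}}
Take $\delta,L,m$ from Proposition \ref{prop:grow} and set
\begin{equation}\label{eq:c}
k=\lceil R/\delta\rceil,\qquad\Lambda=Lm^k,\qquad c=\exp(-m^k).
\end{equation}
Let $V_0=U$ and $V_{i+1}=V_i+\B_\delta$. Each $V_i$ is a union of open unit balls, and $V_k=\R^d$. Suppose that $\|f\|_{L^2(U)}\le c\|f\|_2$. Applying Proposition \ref{prop:grow} successively with $N=m^{k-1},m^{k-2},\dots,1$ gives
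\[
\|f\|_{L^2(V_i)}\le\exp(-m^{k-i})\|f\|_2\qquad\text{for }0\le i\le k .
\]
For $i=k$ this reads $\|f\|_2\le e^{-1}\|f\|_2$, so $f=0$. \qed

\section{Completing the proof of fractal uncertainty}\label{sec:finish}

We now deduce Theorem \ref{thm:main}. By passing to closures and using monotone convergence, we may assume that $\Y$ is closed and $\X$ is compact.

Let $c$ and $\Lambda$ be the constants of Theorem \ref{thm:UC} for the porosity parameter $\nu/3$ and $R=2/\nu$. Put $\sigma=c^2/8$ and $\Phi=\varphi/\int\varphi$. Choose $K=K(\nu,d)\ge2$ so large that
\begin{equation}\label{eq:K}
\int_{|x|\ge\nu K/(3A)}\Phi(x)\,dx\le\sigma .
\end{equation}
We work at the scales $r_j=\nu K^{-j}/3$ for $1\le j\le J$, where $J\ge0$ is the number of integers $j\ge1$ with $r_j\ge\Lambda h$.

\subsection{Weights adapted to the holes}
For $1\le j\le J$ define
\[
U_j=\{z:\dist(z,\X)\ge3r_j\}+\B_{r_j}.
\]
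Since $h<K^{-j}<1$, every ball of diameter $K^{-j}$ contains a point $z$ with $\dist(z,\X)\ge\nu K^{-j}=3r_j$. As $K^{-j}/2<2r_j/\nu$, it follows that
\begin{equation}\label{eq:dense}
U_j+\B_{2r_j/\nu}=\R^d .
\end{equation}
Next let
\[
w_j=1_{\X+\B_{r_j}}*\Phi_j,\qquad\Phi_j(x)=b_j^d\,\Phi(b_jx),\qquad b_j=K^{j+1}/A .
\]
Then $w_j$ is a Schwartz function with $0\le w_j\le1$ and $\supp\hat w_j\subset\B_{K^{j+1}}$. By \eqref{eq:K}, the mass of $\Phi_j$ outside $\B_{r_j}$ is at most $\sigma$. The ball $\B_{r_j}(x)$ is contained in $\X+\B_{r_j}$ when $x\in\X$, and is disjoint from that set when $x\in U_j$. Therefore
\begin{equation}\label{eq:w}
w_j\ge1-\sigma\ \text{ on }\X,\qquad w_j\le\sigma\le\tfrac12\ \text{ on }U_j .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
Define $f_1=f$ and $f_{j+1}=w_jf_j$ for $1\le j\le J$. Fix $j$ in this range. Since $K^2+\dots+K^j<2K^j$, we have $\supp\hat f_j\subset\Y+\B_{2K^j}$. So the rescaled function $x\mapsto f_j(r_jx)$ has Fourier support in
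\[
\Y_j=r_j\Y+\B_{2\nu/3}.
\]

The set $\Y_j$ is $(\nu/3)$-porous on lines from scales $1$ to $\Lambda$. Indeed, if $1<\ell<\Lambda$ then $1<\ell/r_j<h^{-1}$. Every segment of length $\ell$ thus contains a point at distance at least $\nu\ell$ from $r_j\Y$. This point is at distance at least $\nu\ell-2\nu/3\ge\nu\ell/3$ from $\Y_j$.

The set $r_j^{-1}U_j$ is a union of open unit balls, and by \eqref{eq:dense} its $(2/\nu)$-neighborhood is $\R^d$. Applying Theorem \ref{thm:UC} and scaling back gives
\[
\|f_j\|_{L^2(U_j)}^2\ge c^2\|f_j\|_2^2=8\sigma\|f_j\|_2^2 .
\]
By the second bound in \eqref{eq:w},
\[
\|f_{j+1}\|_2^2\le\|f_j\|_2^2-\tfrac34\|f_j\|_{L^2(U_j)}^2\le(1-6\sigma)\|f_j\|_2^2\le(1-3\sigma)^2\|f_j\|_2^2 .
\]
By the first bound in \eqref{eq:w}, $|f_{J+1}|\ge(1-\sigma)^J|f|$ on $\X$. Hence
\[
\|f1_\X\|_2\le\Bigl(\frac{1-3\sigma}{1-\sigma}\Bigr)^J\|f\|_2\le e^{-2\sigma J}\|f\|_2 .
\]
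Finally, $r_{J+1}<\Lambda h$ means that $K^{-(J+1)}<3\Lambda h/\nu$. This proves \eqref{eq:main} with
\[
\beta=\frac{2\sigma}{\log K},\qquad C=e^{2\sigma}\Bigl(\frac{3\Lambda}{\nu}\Bigr)^{\beta}. \qed
\]

\appendix
\section{The size of the exponent}\label{sec:exponent}

This appendix verifies \eqref{eq:beta} and is not needed for Theorem \ref{thm:main}. Replacing $\nu$ by $\nu/3$, as in \S\ref{sec:finish}, affects only the dimensional constants below.

Because $\varphi$ is smooth, $\inf_{|x|\le\eps}\varphi(x)^2\ge e^{-C_d\eps}$ for $\eps\le c_d$. So \eqref{eq:eps} holds with $\eps=c_d\nu^2$. This gives $\delta=c_d\nu^4$ and $C_1\le C_d\nu^{-2d}$, and then $m\le C_d\nu^{-1}|\log\nu|$ by \eqref{eq:m}. With $R=2/\nu$ in \eqref{eq:c} we get $k\le C_d\nu^{-5}$, so
\[
m^k\le\exp(C_d\nu^{-5}|\log\nu|),\qquad\sigma=\tfrac18\exp(-2m^k).
\]
Since $\int_{|x|\ge t}\Phi\le C_d/t$, condition \eqref{eq:K} holds with $K=C_d/(\nu\sigma)$. Therefore
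\[
\frac{2\sigma}{\log K}\ge c_d\,\nu\sigma^2\ge\exp\bigl(-\exp(C_d\nu^{-5}|\log\nu|)\bigr).
\]
As $h<1$, the estimate \eqref{eq:main} persists when $\beta$ is decreased, which gives \eqref{eq:beta}.

\end{document}
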